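\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The discrete covariogram problem for smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariogram of a finite set $K\subseteq\Z^d$ records how often each vector occurs as a difference of two points of $K$. The discrete covariogram problem asks which lattice-convex sets can be recovered from these data, up to translations and point reflections. Recovery is known to fail for arbitrarily large sets in every dimension $d\ge2$.

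We prove that curvature excludes this failure. Let $d\ge3$ and let $C\subseteq\R^d$ be a convex body whose boundary is of class $C^2$ with positive curvature near one pair of antipodal points. Then, for all sufficiently large $r$ and all $t\in\R^d$, the set $(rC+t)\cap\Z^d$ is determined by its covariogram among all lattice-convex sets.

We also show that, for each $d\ge4$, there are lattice-convex sets with equal covariograms that cannot be written as direct sums $S\oplus T$ and $S\oplus(-T)$. This answers a question of Averkov and Langfeld.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary: 52C07; Secondary: 05B10, 11K06, 52A20, 78A45

\smallskip
\noindent\emph{Key words and phrases.} Covariogram, direct sum, discrete tomography, equidistribution, homometric sets, lattice-convex set, Newton polytope, phase retrieval.

\section{Introduction}

Our reference for convex geometry is \cite{Sch14}. A \emph{convex body} is a compact convex set with nonempty interior. A subset $K$ of $\Z^d$ is \emph{lattice-convex} if $K=\conv(K)\cap\Z^d$; all lattice-convex sets below are finite. We write $X+Y$ for the Minkowski sum, and $X\oplus Y$ if each of its points is a sum in only one way.

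\paragraph{Covariogram problems.}
The \emph{covariogram} of a finite set $K\subseteq\Z^d$ is the function
\[
g_K(u):=|K\cap(K+u)|.
\]
Knowing $g_K$ is equivalent to knowing the diffraction intensities of $K$; see \cite{BG07} for its role in the theory of quasicrystals. Sets with the same covariogram are \emph{homometric}. They are \emph{nontrivially homometric} if neither is a translate or a point reflection of the other. We call a lattice-convex set \emph{determined} if no lattice-convex set is nontrivially homometric to it.

The continuous version, in which volume replaces cardinality, is Matheron's covariogram problem. Convex bodies are determined by their covariograms in the plane \cite{AB09} and, by a recent result, in $\R^3$ \cite{LLSY26}; for three-dimensional polytopes this was shown in \cite{Bia09}. For $d\ge4$, Cartesian products give counterexamples \cite{Bia05}. In every dimension, Bianchi \cite{Bia16} proved uniqueness within the class of positively curved bodies of class $C^k$, for a certain $k=k(d)\ge8$.

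The discrete problem was raised in \cite{DGN05} and \cite{GGZ05}, where the first nontrivially homometric lattice-convex sets appear. Centrally symmetric sets are always determined \cite{Ave09}. Averkov and Langfeld \cite{AL12} proved that a planar lattice-convex set is determined if its edges, and the nonzero differences between the lengths of parallel edges, are long compared with the arithmetic complexity of the edge directions. This is the situation of a finely sampled rational polygon. It is not the situation of a finely sampled curved body, whose lattice points span a polytope with many small faces. We are not aware of an earlier uniqueness result that covers the lattice points of a large ball with an arbitrary center.

\paragraph{Homometric pairs arising from direct sums.}
The sets $S\oplus T$ and $S\oplus(-T)$ are always homometric, and pairs of this form are called \emph{geometrically constructible}. In \cite{AL16}, Averkov and Langfeld used lattice tilings to produce such pairs of lattice-convex sets in every dimension $d\ge2$. These include arbitrarily fine samples of a fixed simplex (see Example~\ref{ex:simplex}). Thus the continuous uniqueness theorems do not pass to fine samples automatically, even in dimensions two and three. In \cite[Problem~2.5]{AL16} they asked whether there are homometric lattice-convex sets that are not geometrically constructible.

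\paragraph{New contributions.}
\begin{enumerate}[I.]
\item \emph{Uniqueness for samples of curved bodies.} For $d\ge3$, all sufficiently fine samples of a positively curved $C^2$ body are determined (Theorem~\ref{thm:main}). This is a discrete counterpart of the theorem in \cite{Bia16}. Smoothness is needed only near two boundary points, no position of the lattice is excluded, and the competing lattice-convex set is arbitrary.
\item \emph{Inconstructible pairs.} The question of Averkov and Langfeld has a positive answer for every $d\ge4$ (Theorem~\ref{thm:incon}).
\end{enumerate}

The proof of I starts from the factorization theorem of Rosenblatt and Seymour \cite{RS82}. As in \cite{Bia05,Bia09,AL12}, we compare opposite caps of the set. We cut the caps into lattice layers and study the first layer in which a factor differs from its reflection. This leads to a contradiction if the two outermost layers are a single point and a large round set, or if they are equal and round. An equidistribution argument shows that, for some lattice direction, one of these two configurations occurs. None of the continuous uniqueness theorems is used.

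\paragraph{Structure of the paper.}
The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:aux} collects auxiliary facts. Section~\ref{sec:crit} treats the two configurations. Section~\ref{sec:proof} finds them and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:ex} contains the constructions. We end the introduction with some notation.

The origin is $o$, the standard basis is $e_1,\dots,e_d$, the support function of a set $X$ is $h(X,\cdot)$, and $\T:=\R/\Z$. Limits of compact sets refer to the Hausdorff metric; the limit of a sequence of empty sets is empty.

We identify Laurent polynomials in $d$ variables over $\Z$ with finitely supported functions $\Z^d\to\Z$, so that the product is the convolution. This ring has unique factorization. We put $f^\ast(p):=f(-p)$ and denote the indicator function of $K\subseteq\Z^d$ by $f_K$. Then $g_K=f_Kf_K^\ast$ and $\supp g_K=K-K$. The \emph{Newton polytope} of $f$ is $N(f):=\conv(\supp f)$. One has $N(fg)=N(f)+N(g)$, and the coefficient of $fg$ at a vertex is the product of the coefficients of $f$ and $g$ at the corresponding vertices.

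Throughout, $m:=d-1$, and points of $\R^d$ are written as $(x,z)\in\R^m\times\R$. The \emph{layer} of a set $M$ at height $z$ is $M_z:=\{x:(x,z)\in M\}$. The layer of a polynomial $f$ is $f_z:=f(\cdot,z)$.

\section{Main results}\label{sec:results}

\begin{theorem}[Fine samples of curved bodies are determined]\label{thm:main}
Let $d\ge3$ and let $C\subseteq\R^d$ be a convex body. Assume that $C$ has two boundary points with opposite outer normals, near each of which $\partial C$ is of class $C^2$ and has positive Gauss curvature. Then there exists $r_0$ with the following property. If $r\ge r_0$, $t\in\R^d$ and
\[
K=(rC+t)\cap\Z^d,
\]
then every lattice-convex set $L\subseteq\Z^d$ with $g_L=g_K$ is a translate of $K$ or of $-K$.
\end{theorem}

The assumption on $C$ is affinely invariant, so $\Z^d$ can be replaced by any lattice of rank $d$. The theorem applies, in particular, to the lattice points of a large ball with any center. It fails for certain simplices in every dimension; see Example~\ref{ex:simplex}.

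\begin{theorem}[Inconstructible pairs]\label{thm:incon}
Let $n\ge2$ and $d\ge2n$. There are $2^{n-1}$ lattice-convex sets of dimension $d$ in $\Z^d$ such that any two of them are nontrivially homometric and are not geometrically constructible, even after translating or reflecting one of them. For $d=4$ there is such a pair of sets with $45$ points each.
\end{theorem}

Our methods leave the following questions open.

\begin{problem}
The proof of Theorem~\ref{thm:main} is by compactness and gives no value of $r_0$. Find an explicit value, for instance for the ball. Are the sets $K$ in the theorem determined among all finite subsets of $\Z^d$?
\end{problem}

\begin{problem}
Is every homometric pair of lattice-convex sets in $\Z^3$ geometrically constructible?
\end{problem}

\section{Auxiliary results}\label{sec:aux}

We use the following form of the theorem of Rosenblatt and Seymour \cite[Theorem~2.3]{RS82}.

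\begin{theorem}\label{thm:RS}
If $K,L\subseteq\Z^d$ are finite, nonempty and homometric, then there are Laurent polynomials $A,B$ over $\Z$ such that $f_K=AB$ and $AB^\ast$ is the indicator function of a translate of $L$.
\end{theorem}

The general theorem allows a sign in front of $AB^\ast$. It is excluded here by summing the coefficients.

\begin{lemma}\label{lem:round}
Let $D\subseteq\R^m$ be a convex body that contains a ball of radius $R$ and has diameter at most $\mu R$, where $R>(\mu+1)\sqrt m$.
\begin{enumerate}[(a)]
\item Every point of $D$ is within distance $\mu\sqrt m$ of $D\cap\Z^m$.
\item If $D'\supseteq D$ is convex and has the same lattice points as $D$, then every point of $D'$ is within distance $(\mu+1)\sqrt m$ of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Shrink the ball towards the given point by the factor $\sqrt m/R$. The resulting ball lies in $D$ and contains a lattice point.

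(b): If $y\in D'$ is within distance $R$ of $D$, the argument for (a), applied to $\conv(D\cup\{y\})$, shows that $y$ is within distance $(\mu+1)\sqrt m<R$ of $D$. So no point of $D'$ has distance exactly $R$ from $D$. By convexity, none has a larger distance.
\end{proof}

Let $s\to\infty$ and let $U,V\subseteq\Z^m$ be lattice-convex sets, depending on $s$, with $s^{-1}\conv(U)\to U_\infty$ and $s^{-1}\conv(V)\to V_\infty$. Then $f_U(\lfloor s\,\cdot\rfloor)\to1_{U_\infty}$ in $L^2$, and likewise for $V$. Hence
\begin{equation}\label{eq:conv}
s^{-m}(f_Uf_V)(\lfloor sx\rfloor)\to(1_{U_\infty}\ast1_{V_\infty})(x)\qquad(x\in\R^m).
\end{equation}
Nonzero compactly supported factors can be cancelled from convolution identities, because their Fourier transforms are nonzero entire functions.

The next lemma is the geometric ingredient for the second of our two configurations.

\begin{lemma}\label{lem:ell}
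Let $m\ge2$ and let $U,V\subseteq\R^m$ be compact convex sets such that $U+V$ is an $m$-dimensional ellipsoid. Let $R_U,R_V$ be closed subsets of the unit sphere. Assume that every exposed point of $U$ has an outer normal in $R_U$ and every exposed point of $V$ has an outer normal in $R_V$. Then $R_U\cap R_V\ne\emptyset$.
\end{lemma}
\begin{proof}
After an affine transformation, $U+V$ is the unit ball. For each unit vector $w$, the faces of $U$ and $V$ with outer normal $w$ are single points $a(w)$ and $b(w)$, and $a(w)+b(w)=w$.

Assume that $R_U$ and $R_V$ are disjoint. Both are nonempty and the sphere is connected, so the complement of their union is a nonempty open set. By Alexandrov's theorem on the second differentiability of convex functions, it contains a point $w$ at which $a=\nabla h(U,\cdot)$ is differentiable with a symmetric derivative $D$.

The normal cone of $U$ at $a(w)$ contains a unit vector other than $w$. (If this vector is $-w$, then $U$ is a point.) Hence there is a unit vector $\theta\perp w$ such that $a$ is constant along $w_t:=(\cos t)w+(\sin t)\theta$ for small $t\ge0$. In the same way, $b$ is constant along an arc $w'_t:=(\cos t)w+(\sin t)\theta'$. Thus $D\theta=o$ and $D\theta'=\theta'$, and the symmetry of $D$ gives $\theta\perp\theta'$. The point
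\[
a(w'_t)+b(w_t)=w_t+w'_t-w
\]
lies in $U+V$ and has squared norm $1+2(1-\cos t)^2$. For $t>0$ this is a contradiction.
\end{proof}

\section{A uniqueness criterion}\label{sec:crit}

In this section $m\ge2$, and we consider a sequence of configurations whose index is suppressed. Each consists of a number $s>0$, an integer $H$, and convex bodies $\Gamma,\Gamma'\subseteq\R^d$ such that $K':=\Gamma'\cap\Z^d$ is a translate of $-K$, where $K:=\Gamma\cap\Z^d$. Limits and the symbols $O(\cdot)$, $o(\cdot)$ refer to this sequence.

The sequence is \emph{admissible} if $s\to\infty$, $H\to\infty$, and the following conditions hold for fixed $c>0$, fixed $\sigma,\tau\in[0,1]$ and fixed $m$-dimensional ellipsoids $E,E'\subseteq\R^m$ centered at $o$.
\begin{enumerate}[(C1)]
\item The lowest nonempty layer of each of $K$ and $K'$ has height $0$ and the highest has height $H$. Moreover, $|x-x'|\le H$ for all $(x,z),(x',z')\in K$.
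\item For all integers $1\le z\le H/2$, each of $\Gamma_z$ and $\Gamma'_z$ contains a ball of radius $cs\sqrt z$ and has diameter at most $s\sqrt z/c$.
\item For each fixed integer $z\ge0$ one has $s^{-1}\conv(K_z)\to\sqrt{z+\sigma}\,E$ and $s^{-1}\conv(K'_z)\to\sqrt{z+\tau}\,E'$.
\end{enumerate}
Two convex bodies \emph{touch} if they have a common boundary point with a common outer normal. We distinguish two types of admissible sequences.
\begin{description}
\item[Type I.] $K_0=\{o\}$, $\sigma=0<\tau$, and
\begin{equation}\label{eq:touch}
\text{$\sqrt z\,E$ and $(\sqrt{z+\tau}-\sqrt\tau)E'$ do not touch for any integer $z\ge1$.}
\end{equation}
\item[Type II.] $K_0=K'_0$, $\sigma=\tau>0$, and $E=E'$.
\end{description}

\begin{proposition}\label{prop:crit}
In an admissible sequence of type I or II, all but finitely many of the sets $K$ are determined.
\end{proposition}

We argue by contradiction and pass to subsequences without further mention. So assume that each $K$ is nontrivially homometric to a lattice-convex set $L$. By Theorem~\ref{thm:RS}, after translating $L$, we have
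\begin{equation}\label{eq:four}
f_K=AB,\qquad f_{K'}=A'B',\qquad f_L=AB',\qquad f_{L'}=A'B.
\end{equation}
Here $A'$ and $B'$ are translates of $A^\ast$ and $B^\ast$, the set $L'$ is a translate of $-L$, and the lowest nonzero layer of each of $A,A',B,B'$ has height $0$. In particular, $f_Kf_{K'}=f_Lf_{L'}$. Since $L-L=K-K$, the sets $L$ and $L'$ also satisfy (C1). Since the homometry is nontrivial, $A\ne A'$ and $B\ne B'$.

We may still translate $A$ and $B$ by opposite vectors of $\Z^m\times\{0\}$, do the same with $A'$ and $B'$, change all four signs, and interchange $(A,A')$ with $(B,B')$. These operations only translate or interchange $L$ and $L'$.

\begin{lemma}\label{lem:bottom}
We can arrange that $A_0=A'_0$, that $o\in N(A_0)$, and that the following holds. For type I, $A_0=B_0=1$ and $B'_0=f_{K'_0}$. For type II, $B_0=B'_0$.
\end{lemma}
\begin{proof}
We use the equality $f_{K_0}f_{K'_0}=f_{L_0}f_{L'_0}$.

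\emph{Type I.} Here $K'_0=L_0\oplus L'_0$. After suitable translations, $s^{-1}\conv(L_0)$ and $s^{-1}\conv(L'_0)$ converge to two sets with sum $\sqrt\tau E'$. Since an ellipsoid is strictly convex, each of the two is a point or is $m$-dimensional. Say the first is $m$-dimensional. Then, for some fixed $c'>0$, the set $L_0-L_0$ contains all lattice vectors of length at most $c's$. If $L'_0$ has more than one point, then $L'_0-L'_0$ contains a nonzero vector of this kind, whether the second limit is a point or $m$-dimensional. This contradicts the directness of the sum. So $L'_0$ is a single point. Now $A_0B_0$ and $A'_0B_0$ are monomials, and the assertion follows by normalizing.

\emph{Type II.} Translate $K_0$, $L_0$ and $L'_0$ temporarily so that each has $o$ as its lexicographically smallest point. If the three sets are not equal, let $p$ be the smallest point at which their indicator functions are not all equal. Comparing the coefficients at $p$ in $f_{K_0}^2=f_{L_0}f_{L'_0}$ gives $2f_{K_0}(p)=f_{L_0}(p)+f_{L'_0}(p)$, a contradiction. Hence $L'_0$ is a translate of $K_0$. We first arrange $o\in N(A_0)$ and then $L'_0=K_0$. It follows that $A'_0=A_0$ and, since $K'_0=K_0$, that $B'_0=B_0$.
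\end{proof}

For fixed $z$, the sets $s^{-1}L_z$ and $s^{-1}L'_z$ are bounded, because $L_z+L'_0$ and $L'_z+L_0$ lie in the layer of $K+K'$ at height $z$. We may assume that $s^{-1}N(F_0)$ converges to a set $F_\infty$ for each $F\in\{A,A',B,B'\}$.

For a polynomial $F$, a vector $n\in\R^m$ and $\lambda>0$ put
\[
\varphi_F(n,\lambda):=\lim\, s^{-1}h\bigl(N(F),(n,-\lambda s)\bigr).
\]
We write $\varphi_K$ and $\varphi_{K'}$ for $F=f_K$ and $F=f_{K'}$. By Lemma~\ref{lem:round}, one can replace $\conv(K_z)$ by $\Gamma_z$ in (C3) for $z\ge1$. The function $z\mapsto h(\Gamma_z,n)$ is concave, and its slope beyond a large fixed height is at most a small multiple of $s$. Hence, for fixed $(n,\lambda)$, the functional $(n,-\lambda s)$ is maximized on $K$ only at bounded heights. The same holds for $K'$, and
\begin{equation}\label{eq:phi}
\begin{split}
\varphi_K(n,\lambda)&=\max_{z=0,1,\dots}\bigl(\sqrt{z+\sigma}\,h(E,n)-\lambda z\bigr),\\
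\varphi_{K'}(n,\lambda)&=\max_{z=0,1,\dots}\bigl(\sqrt{z+\tau}\,h(E',n)-\lambda z\bigr).
\end{split}
\end{equation}
For $F\in\{A,A',B,B'\}$, the convex functions in the definition of $\varphi_F$ are bounded below by $s^{-1}h(N(F_0),n)$ and hence, by \eqref{eq:four}, also bounded above. So we may assume that they converge locally uniformly. Then
\[
\varphi_A+\varphi_B=\varphi_K,\qquad\varphi_{A'}+\varphi_{B'}=\varphi_{K'},\qquad\varphi_F(n,\lambda)\ge h(F_\infty,n).
\]

Let $i$ be the smallest height with $A_i\ne A'_i$. The polynomial $A-A'$ is odd with respect to a point reflection whose center has height at most $H/2$. Therefore $1\le i\le H/2$. We may assume that $i$ is constant or that $i\to\infty$. The identities
\begin{equation}\label{eq:diff}
f_K-f_{L'}=(A-A')B,\qquad f_L-f_{K'}=(A-A')B'
\end{equation}
show that $K$ and $L'$ agree below height $i$, and so do $K'$ and $L$.

The first identity also shows that a translate of $N(B)$ fits into the convex hull of the points at which $K$ and $L'$ differ. The next lemma turns this into a bound on the growth of the layers of $B$. Put $\lambda_0(n):=0$ for type I and $\lambda_0(n):=(\sqrt{2+\sigma}-\sqrt{1+\sigma})h(E,n)$ for type II.

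\begin{lemma}\label{lem:flat}
Assume that the sequence is of type II or that $i\to\infty$. Let $F\in\{B,B'\}$. Then for every exposed point $b$ of $F_\infty$ there is a unit vector $n$ with
\[
\varphi_F(n,\lambda)=h(F_\infty,n)=\sprod nb\qquad\text{for all }\lambda>\lambda_0(n).
\]
For type II, the same is true for $F=A$.
\end{lemma}
\begin{proof}
We treat $F=B$. For $F=B'$ use $K'$ and $L$ in place of $K$ and $L'$. For type II, the roles of $A$ and $B$ can be interchanged.

We first show that, for $M\in\{K,L'\}$ and uniformly in the unit vector $n$,
\begin{equation}\label{eq:thin}
\begin{split}
h(M_i,n)&=h(K_i,n)+o(s),\\
h(M_z,n)&\le h(K_i,n)+o(s)+\bigl(\lambda_0(n)+o(1)\bigr)s(z-i)\qquad(z\ge i).
\end{split}
\end{equation}
Let $P:=\conv(M)$. The function $p(z):=h(P_z,n)$ is concave on $[0,H]$.

\emph{Case 1: $i\to\infty$.} For integers $1\le z<i$, the lattice points of $P_z$ are those of $K_z$. By (C2) and Lemma~\ref{lem:round}, $p(z)=h(\Gamma_z,n)+O(1)$ for these $z$. By (C3) and the concavity of $h(\Gamma_z,n)$ we get $p(i-1)-p(i-2)\le o(s)$. Thus
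\[
p(z)\le p(i-1)+o(s)(z-i+1)\qquad(z\ge i).
\]
On the other hand, concavity and (C1) give
\[
p(i)-p(i-1)\ge\frac{p(H)-p(i-1)}{H-i+1}\ge-2.
\]
So $P_i$ is within distance $o(s)$ of $\Gamma_{i-1}$. Lemma~\ref{lem:round}\,(a) now applies to $P_i$ and gives $h(M_i,n)=h(\Gamma_{i-1},n)+o(s)$. This holds for both choices of $M$, and \eqref{eq:thin} follows.

\emph{Case 2: type II, and $i$ is constant.} Put $E_z:=\sqrt{z+\sigma}\,E$. We show by induction on $z$ that $s^{-1}\conv(L_z)$ and $s^{-1}\conv(L'_z)$ converge to $E_z$. This is clear for $z=0$. For $z\ge1$, let $\Lambda$ and $\Lambda'$ be limits along a subsequence. Apply \eqref{eq:conv} to the layer at height $z$ of the identity $f_Lf_{L'}=f_Kf_{K'}$. By the induction hypothesis,
\[
(1_\Lambda+1_{\Lambda'}-2\cdot1_{E_z})\ast1_{E_0}=0.
\]
Hence $1_\Lambda+1_{\Lambda'}=2\cdot1_{E_z}$ almost everywhere, and so $\Lambda=\Lambda'=E_z$. By Lemma~\ref{lem:round}\,(b), also $s^{-1}P_z\to E_z$. As $i\ge1$, we have $p(i+1)-p(i)\le(\lambda_0(n)+o(1))s$, and \eqref{eq:thin} follows by concavity.

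\smallskip
Now let the vector $w$ expose $b$. Choose vectors $\hat w\to w$ such that $\hat w$ has unique maximizers $\hat a$ on $N(A_i-A'_i)$ and $\hat b$ on $N(B_0)$. Then $s^{-1}\hat b\to b$. By \eqref{eq:diff}, the point $\hat a+\hat b$ lies in exactly one of the lattice-convex sets $K_i$ and $L'_i$. Separating it from the other one and using \eqref{eq:thin}, we find a unit vector $\hat n$ with
\[
\sprod{\hat n}{\hat a+\hat b}\ge h(K_i,\hat n)-o(s).
\]
We may assume $\hat n\to n$. Let $\lambda>\lambda_0(n)$ and $(x,z)\in N(B)$. The point $(\hat a+x,i+z)$ lies in $N((A-A')B)$, hence in the convex hull of the points of $K\cup L'$ of height at least $i$. So \eqref{eq:thin} gives
\[
\sprod{\hat n}{\hat a+x}-\lambda sz\le h(K_i,\hat n)+o(s),
\]
uniformly in $(x,z)$. The last two inequalities yield $\varphi_B(n,\lambda)\le\sprod nb$. Since $\sprod nb\le h(B_\infty,n)\le\varphi_B(n,\lambda)$, the proof is complete.
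\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
We derive a contradiction in each of three cases.

\emph{Case 1: type II.} Fix $c_\ast$ with $\sqrt{2+\sigma}-\sqrt{1+\sigma}<c_\ast<\sqrt{1+\sigma}-\sqrt\sigma$, and put $\lambda_\ast(n):=c_\ast h(E,n)$. For $F\in\{A,B\}$ let $R_F$ be the closed set of unit vectors $n$ with $\varphi_F(n,\lambda_\ast(n))=h(F_\infty,n)$. We have $A_\infty+B_\infty=\sqrt\sigma E$. By Lemmas~\ref{lem:flat} and~\ref{lem:ell}, there is an $n\in R_A\cap R_B$. Then $\varphi_K(n,\lambda_\ast(n))=\sqrt\sigma\,h(E,n)$. But the term with $z=1$ in \eqref{eq:phi} is larger than this.

\smallskip
\emph{Case 2: type I, and $i\to\infty$.} The functional $(n,-\lambda s)$ is maximized on $K$ and $K'$ only at bounded heights. The same is therefore true on $N(A)$ and $N(A')$. Since $A$ and $A'$ agree below height $i$, we get $\varphi_A=\varphi_{A'}$.

Apply Lemma~\ref{lem:flat} to $B_\infty=\{o\}$. It gives a unit vector $n$ with $\varphi_B(n,\lambda)=0$ for all $\lambda>0$. Next apply it to the point of $B'_\infty=\sqrt\tau E'$ with outer normal $n$. This point has no other unit normal, so $\varphi_{B'}(n,\lambda)=\sqrt\tau\,h(E',n)$ for all $\lambda>0$. Consequently,
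\[
\varphi_K(n,\lambda)=\varphi_{K'}(n,\lambda)-\sqrt\tau\,h(E',n)\qquad(\lambda>0).
\]
An increasing concave sequence $(\alpha_z)$ is determined by the numbers $\max_z(\alpha_z-\lambda z)$ with $\lambda>0$. So \eqref{eq:phi} gives $\sqrt z\,h(E,n)=(\sqrt{z+\tau}-\sqrt\tau)h(E',n)$ for all $z$. This is impossible, because $(\sqrt{z+\tau}-\sqrt\tau)/\sqrt z$ is strictly increasing in $z$.

\smallskip
\emph{Case 3: type I, and $i$ is constant.} Put $I:=f_{K_i}-f_{L'_i}$ and $J:=f_{L_i}-f_{K'_i}$. By \eqref{eq:diff} and Lemma~\ref{lem:bottom},
\begin{equation}\label{eq:IJ}
I\ne0,\qquad J=I\,f_{K'_0}.
\end{equation}
Let $G:=\sqrt\tau E'$ and $D:=\sqrt{i+\tau}\,E'$. Let $\Lambda,\Lambda',X,Y$ be the limits of
\[
s^{-1}\conv(L_i),\qquad s^{-1}\conv(L'_i),\qquad s^{-1}N(I),\qquad s^{-1}N(J).
\]
Since $|J|\le1$, it follows from \eqref{eq:conv} and \eqref{eq:IJ} that $(1_{\sqrt iE}-1_{\Lambda'})\ast1_G=0$. Hence
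\[
\Lambda'=\sqrt i\,E,\qquad X\subseteq\sqrt i\,E,\qquad Y=X+G.
\]

We claim that \emph{no extreme point of $Y$ lies in $\intr(D)$.} An extreme point $y$ is a limit of points $s^{-1}\hat y$ with $\hat y\in\supp J$. If $y\in\intr(D)$, then $\hat y\in K'_i$ and so $\hat y\notin L_i$. Thus some closed halfspace with $\hat y$ on its boundary misses $L_i$. All points of $K'_i$ in this halfspace belong to $\supp J$. In the limit, $Y$ contains the intersection of $D$ with a closed halfspace that has $y$ on its boundary. As $m\ge2$, the point $y$ is not extreme. This proves the claim.

Next we claim that \emph{$L'_i\subseteq K_i$ for all but finitely many indices.} Otherwise, choose unit vectors $\hat w\to w$ such that $h(L'_i,\hat w)>h(K_i,\hat w)$ and $\hat w$ has unique maximizers on $L'_i$ and $K'_0$. The maximizer on $L'_i$ is a vertex of $N(I)$ with coefficient $-1$. By \eqref{eq:IJ}, the sum of the two maximizers has coefficient $-1$ in $J$, so it lies in $K'_i$. Let $x$ and $g$ be the points of $\sqrt iE$ and $G$ with outer normal $w$. In the limit we obtain $x\in X$ and $y:=x+g\in D$. Moreover,
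\begin{equation}\label{eq:squeeze}
x+G\subseteq Y\subseteq\sqrt i\,E+G.
\end{equation}
Hence $y$ is an extreme point of $Y$, and $y\in\partial D$ by the first claim.

Let $n$ be the outer unit normal of $D$ at $y$. Condition \eqref{eq:touch} excludes $n=w$. Also $n\ne-w$, since $\sprod ny$ and $\sprod wy$ are both positive. For small $\eps>0$, let $y'$ be an extreme point of $Y$ that maximizes $w-\eps n$. The two inclusions in \eqref{eq:squeeze} give constants $c_1,c_2>0$, independent of $\eps$, with
\[
\sprod{w-\eps n}{y'-y}\ge c_1\eps^2,\qquad\sprod w{y-y'}\ge c_2|y-y'|^2.
\]
Their sum is $\eps\sprod n{y-y'}\ge c_1\eps^2+c_2|y-y'|^2$. Therefore $\sprod n{y-y'}\ge c_1\eps$ and $|y-y'|\le\eps/c_2$. For small $\eps$ this puts $y'$ in $\intr(D)$, contradicting the first claim. The second claim follows.

So $I\ge0$. By \eqref{eq:IJ}, $K'_i\subseteq L_i$, and $L_i\setminus K'_i$ is a nonempty disjoint union of translates of $K'_0$. Their number is bounded, since $|L_i|=O(s^m)$. In the limit, there are translates $G_1,\dots,G_l$ of $G$, with $l\ge1$, such that
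\[
1_\Lambda=1_D+1_{G_1}+\dots+1_{G_l}\qquad\text{almost everywhere.}
\]
The convex body $\Lambda$ strictly contains $D$, so $\partial D\cap\intr(\Lambda)$ is infinite. Each of its points is a limit of points of $\intr(\Lambda)\setminus D$ and thus lies in some $G_j$. But $G_j$ and $D$ are ellipsoids with disjoint interiors, so they have at most one point in common. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume that the theorem fails for $C$. Then there is a sequence of pairs $(r,t)$ with $r\to\infty$ for which $(rC+t)\cap\Z^d$ is not determined. Not being determined is invariant under affine unimodular transformations. We use such transformations to produce an admissible sequence of type I or II.

The assumption on $C$ holds for an open set of normal directions. So, after a unimodular transformation, the two normals are $\pm e_d$. Near their lowest points, $C$ and $-C$ are translates of the epigraphs of functions $Q(x)+o(|x|^2)$ and $Q'(x)+o(|x|^2)$. Here $Q$ and $Q'$ are positive definite quadratic forms on $\R^m$, which we identify with symmetric matrices. Put
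\[
E:=\{x:Q(x)\le1\},\qquad E':=\{x:Q'(x)\le1\}.
\]
If $Q'$ is a rational multiple of $Q$, we write $Q'=(a/b)Q$ with coprime positive integers $a,b$. Replacing $C$ by $-C$ if necessary, we assume $a\ge b$. Then $E\supseteq E'$, and \eqref{eq:touch} holds for all $\tau>0$.

If $Q'$ is not a rational multiple of $Q$, we fix $\tau_0\in(\frac12,1)$ that satisfies \eqref{eq:touch}. This is possible because $E$ and $\theta E'$ touch only if $\theta^2$ is an eigenvalue of $Q^{-1}Q'$, which excludes only countably many values of $\tau$.

\paragraph{Paraboloids as limits.}
Fix $\kappa>0$, and put $s:=\kappa^{-1/2}$ and $q:=\lfloor(\kappa r)^{1/(d+1)}\rfloor$. The vectors
\[
b_j:=qe_j-e_{j+1}\quad(1\le j\le m),\qquad b_d:=e_1
\]
form a basis of $\Z^d$. Let $\Phi(y)=(x,z)$ be the coordinates of $y$ in this basis. Then
\begin{equation}\label{eq:coord}
z=\sprod uy\quad\text{with }u:=(1,q,\dots,q^{d-1}),\qquad|x|=O(q^{d-2}|y|).
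\end{equation}
As $r\to\infty$, we have $u/|u|\to e_d$.

Consider the point of $rC+t$ that minimizes $u$, and a displacement from it with bounded coordinates $(x,z)$. The displaced point has height $z/|u|$ over the tangent hyperplane, and its projection to that hyperplane is displaced by $q(x,0)+O(1)$. The second fundamental form of $\partial C$ is continuous near the lowest point of $C$. Hence, on bounded sets of coordinates, the boundary of $rC+t$ is given by
\[
z=\frac{|u|q^2}{r}\bigl(Q(x)+o(1)\bigr)=\kappa Q(x)+o(1).
\]
The same applies to $-(rC+t)$. So, along a subsequence and after integer translations, $\Phi(rC+t)$ and $\Phi(-(rC+t))$ converge locally to paraboloids
\[
\Pi=\{z\ge z_0+\kappa Q(x-x_0)\},\qquad\Pi'=\{z\ge z'_0+\kappa Q'(x-x'_0)\}.
\]

For $v\in\Z^m$, the shear $\Psi_v(x,z):=(x,z-\sprod vx)$ is unimodular. It maps $\Pi$ to $\{z+\sigma_v\ge\kappa Q(x-x_v)\}$, where
\[
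x_v=x_0+\frac{Q^{-1}v}{2\kappa},\qquad\sigma_v=-z_0+\sprod v{x_0}+\frac{\sprod v{Q^{-1}v}}{4\kappa}.
\]
Let $x'_v$ and $\tau_v$ be the corresponding quantities for $\Pi'$. As integer translations are allowed, we regard $\sigma_v$ and $\tau_v$ as elements of $\T$, represented in $[0,1)$. The layer of $\Psi_v(\Pi)$ at height $z\ge0$ is then $x_v+s\sqrt{z+\sigma_v}\,E$, and the layers at negative integer heights are empty.

\paragraph{Choice of the shear.}
We use Weyl's theorem \cite{Wey16}: if a real polynomial on $\Z^m$ has an irrational coefficient other than the constant term, then its values on $\{1,\dots,N\}^m$ become equidistributed modulo $1$ as $N\to\infty$.

\begin{lemma}\label{lem:shear}
There is a constant $c_0$, depending only on $Q$, such that the following holds for all sufficiently small $\kappa$ outside a countable set. After possibly interchanging $\Pi$ and $\Pi'$ in the case $Q=Q'$, there is a $v\in\Z^m$ with one of the following properties.
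\begin{enumerate}[(I)]
\item One has $0<\sigma_v<c_0\kappa$ and $\frac16<\tau_v<1$. The ellipsoid $x_v+s\sqrt{\sigma_v}E$ contains exactly one lattice point, and this point is interior. If $Q'$ is not a rational multiple of $Q$, then $|\tau_v-\tau_0|<\kappa$.
\item The paraboloids $\Pi$ and $\Pi'$ differ by an integer translation, $|\sigma_v-\frac12|<\kappa$, and the boundary of $x_v+s\sqrt{\sigma_v}E$ contains no lattice point.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\kappa$ so that no nonzero entry of a matrix $l_1Q^{-1}+l_2Q'^{-1}$ with $l_1,l_2\in\Z$, or of a vector $Q^{-1}l$ with $l\in\Z^m$, is a rational multiple of $\kappa$. This excludes countably many values.

Let $\nu$ be a weak limit point of the distributions of $(x_v,\sigma_v,\tau_v)\in\T^m\times\T\times\T$, for $v$ uniform in $\{1,\dots,N\}^m$ and $N\to\infty$. By Weyl's theorem, the Fourier coefficient of $\nu$ at $(l,l_1,l_2)$ vanishes if $l_1Q^{-1}+l_2Q'^{-1}\ne0$. It also vanishes if $l_1=l_2=0$ and $l\ne o$. In particular, $(x,\sigma)$ is uniformly distributed under $\nu$. The conditions on $(x_v,\sigma_v,\tau_v)$ in (I) are open, so it is enough to find a point of $\supp\nu$ that satisfies them.

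Let $\Omega\subseteq\T^m$ be the set of points $x$ for which $Q(p-x)$ has a unique minimizer $p\in\Z^m$. This set has full measure and contains $o$. For $x\in\Omega$, let $\delta_1<\delta_2$ be the two smallest values of $Q(p-x)$. They are less than a constant $c_0$. Call $\sigma$ \emph{good for $x$} if $\kappa\delta_1<\sigma<\kappa\delta_2$. Then $(x,\sigma)$ satisfies the conditions on $(x_v,\sigma_v)$ in (I). All sufficiently small $\sigma>0$ are good for $o$.

\emph{Case 1: $Q'$ is not a rational multiple of $Q$.} Then $\nu$ is the Haar measure, and (I) can be achieved.

\emph{Case 2: $Q'=(a/b)Q$ with $a>b$.} The Fourier coefficients of $\nu$ vanish unless $al_1+bl_2=0$. Hence $\nu$ is invariant under translation by $(o,a\xi,b\xi)$ for all $\xi\in\R$. So $\supp\nu$ contains a point $(x,\sigma,\tau)$ with $x\in\Omega$ and with $\sigma$ good for $x$. Taking $\xi\in\frac1a\Z$, we can change $\tau$ by any multiple of $1/a$ without changing $x$ or $\sigma$. As $a\ge2$, we can achieve $\tau\in[\frac14,\frac34]$. This gives (I).

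\emph{Case 3: $Q'=Q$.} Now $\nu$ is invariant under translation by $(o,\xi,\xi)$, and
\[
\sigma_v-\tau_v\equiv z'_0-z_0+\sprod v{x_0-x'_0}\pmod1.
\]

Suppose first that $x_0-x'_0\notin\Z^m$. Then, under $\nu$, the difference $\sigma-\tau$ is uniformly distributed on a coset of a nontrivial closed subgroup of $\T$. With positive probability its distance from $0$ exceeds $\frac15$. So $\supp\nu$ contains a point with this property and with $x\in\Omega$. By invariance we may take $\sigma$ good for $x$. For small $\kappa$ this gives (I).

Suppose now that $x_0-x'_0\in\Z^m$. Then $\sigma_v-\tau_v$ is a constant $\delta\in\T$. If $\delta\ne0$, we may assume $0<\delta\le\frac12$ by interchanging $\Pi$ and $\Pi'$ and forming $\nu$ anew. The support of $\nu$ contains $(o,\sigma,\sigma-\delta)$ for every $\sigma$. Take $\sigma<\delta$ good for $o$. Then $\tau=1+\sigma-\delta\in(\frac12,1)$, and we get (I).

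If $\delta=0$, then $\Pi$ and $\Pi'$ differ by an integer translation. The remaining conditions in (II) describe a nonempty open set of pairs $(x,\sigma)$. The pairs $(x_v,\sigma_v)$ are dense, so (II) can be achieved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa$ and $v$ as in Lemma~\ref{lem:shear}. Let $\Gamma$ and $\Gamma'$ be the images of $rC+t$ and $-(rC+t)$ under $\Psi_v\Phi$, interchanged if the lemma requires it. Translate them by integer vectors so that they converge locally to
\[
\{z+\sigma_v\ge\kappa Q(x-x_v)\}\qquad\text{and}\qquad\{z+\tau_v\ge\kappa Q'(x-x'_v)\},
\]
with $|x_v|$ and $|x'_v|$ bounded independently of $\kappa$. In case (I), we do this so that the lattice point mentioned there is $o$. In case (II), we make the two limits coincide. The limits have bounded layers, so by convexity the parts of $\Gamma$ and $\Gamma'$ below any fixed positive height converge as well.

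Put $K:=\Gamma\cap\Z^d$ and $K':=\Gamma'\cap\Z^d$. For large $r$, the lowest nonempty layers of $K$ and $K'$ have height $0$. Moreover, $K_0=\{o\}$ in case (I), and $K_0=K'_0$ in case (II).

We check (C1) and (C2) for large $r$. By \eqref{eq:coord}, the height function of $\Psi_v\Phi$ is given by a vector $u_v=u+O(q^{d-2})$. The height $H$ of $K$ is $(1+o(1))r|u_v|$ times the width of $C$ in direction $e_d$, so it has order $rq^{d-1}$. The $x$-coordinates of the points of $K$ differ by $O(rq^{d-2})$. This gives (C1).

For (C2), consider sections of $C$ by hyperplanes with normal close to $e_d$. Let $\delta$ be the distance of such a hyperplane from one of the two parallel supporting hyperplanes, and let $\delta$ be at most three quarters of the width. Then the inradius and the diameter of the section are both of order $\sqrt\delta$, with constants depending only on $C$. For small $\delta$ this follows from the curvature assumption, and otherwise from compactness. For an integer $1\le z\le H/2$, the layer at height $z$ corresponds to a $\delta$ of order $z/(r|u_v|)$. Within a layer, $\Psi_v\Phi$ multiplies distances by $(1+o(1))/q$. So the inradius and the diameter of $\Gamma_z$ and $\Gamma'_z$ are of order
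\[
\frac rq\sqrt{\frac z{rq^{d-1}}}=(1+o(1))\,s\sqrt z.
\]
This is (C2), with a constant $c$ that does not depend on $\kappa$ or $v$.

Finally, let $\kappa$ run through a sequence $\kappa_j\to0$ of values allowed in Lemma~\ref{lem:shear}. For each $j$, select one pair $(r,t)$ from the corresponding subsequence. Take $r$ so large that all of the above holds, that $H\ge j$, and that the layers of $\Gamma$ and $\Gamma'$ at the heights $0,\dots,j$ are within distance $1$ of the corresponding layers of the two paraboloids.

Along a subsequence, the same alternative of Lemma~\ref{lem:shear} occurs for all $j$, and $\sigma_v\to\sigma$, $\tau_v\to\tau$. Then $s\to\infty$, and (C3) holds by Lemma~\ref{lem:round}. In case (I) we have $\sigma=0$ and $\tau\ge\frac16$. Also \eqref{eq:touch} holds, because $E\supseteq E'$ or $\tau=\tau_0$. In case (II) we have $\sigma=\tau=\frac12$ and $E=E'$. We have thus obtained an admissible sequence of type I or II in which no set $K$ is determined. This contradicts Proposition~\ref{prop:crit}.
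\end{proof}

\section{Constructions and examples}\label{sec:ex}

\paragraph{Fine samples that are not determined.}
The tilings of Averkov and Langfeld show that the curvature assumption in Theorem~\ref{thm:main} cannot be omitted.

\begin{example}\label{ex:simplex}
Let $d\ge2$. In \cite[Section~5]{AL16} a tiling $\Z^d=\mathbb L\oplus T$ is constructed, together with a basis $b_1,\dots,b_d$ of the lattice $\mathbb L$, with the following properties. The tile $T$ is not centrally symmetric, and $h(T,u)+h(T,-u)<1$ for each of the $d+1$ facet normals $u$ of $\Delta:=\conv\{o,b_1,\dots,b_d\}$, taken primitive in the dual lattice of $\mathbb L$. For an integer $k\ge1$ let $S:=k\Delta\cap\mathbb L$. The width bound implies that $S\oplus T$ is the set of all points of $\Z^d$ that satisfy the $d+1$ inequalities $\sprod ux\le h(S,u)+h(T,u)$. These inequalities define a homothetic copy of $\Delta$ with ratio at least $k$. The set $S\oplus(-T)$ is lattice-convex for the same reason, and it is nontrivially homometric to $S\oplus T$ by \cite[Proposition~1.1]{AL16}.
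\end{example}

\paragraph{Inconstructible pairs.}
We combine several copies of the smallest planar example from \cite{AL12} by inclusion and exclusion. This produces a factor with a negative coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:incon}]
Let
\[
T:=\{(0,0),(1,0),(0,1)\},\qquad S:=\{(1,-1),(0,1),(-1,0)\}.
\]
The sum $S\oplus T$ is direct and contains $T$. It consists of the nine lattice points that satisfy $2x_1+x_2\le3$, $x_2-x_1\le2$ and $x_1+2x_2\ge-1$. The forms $x_1$, $x_2$ and $-x_1-x_2$ are at least $-1$ on $S$. Hence
\begin{equation}\label{eq:small}
\bigl(\conv(T)+\lambda\conv(S)\bigr)\cap\Z^2\subseteq T\qquad(0\le\lambda<1).
\end{equation}
The map $(x_1,x_2)\mapsto(-x_2,-x_1)$ preserves $S$ and sends $T$ to $-T$. So $S\oplus(-T)$ is also lattice-convex and contains $-T$, and \eqref{eq:small} holds with $-T$ in place of $T$.

For $\eps\in\{\pm1\}^n$ define
\[
K_\eps:=\bigcup_{j=1}^n\;\eps_1T\times\dots\times(S\oplus\eps_jT)\times\dots\times\eps_nT\times\{0,1\}^{d-2n},
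\]
where only the $j$-th planar factor is enlarged. This set is $d$-dimensional and has $(2n+1)3^n2^{d-2n}$ points.

Consider a lattice point of $\conv(K_\eps)$. Its $j$-th planar component lies in $\conv(\eps_jT)+\lambda_j\conv(S)$, where the $\lambda_j$ are nonnegative and have sum $1$. At most one $\lambda_j$ equals $1$. By \eqref{eq:small} and the lattice-convexity of $S\oplus\eps_jT$, the point belongs to $K_\eps$. Thus $K_\eps$ is lattice-convex.

Use variables $X_j,Y_j$ for the $j$-th plane and $Z_1,\dots,Z_{d-2n}$ for the remaining coordinates. Put $P_j:=1+X_j^{\eps_j}+Y_j^{\eps_j}$. Any two of the $n$ sets in the union intersect in $\eps_1T\times\dots\times\eps_nT\times\{0,1\}^{d-2n}$. Therefore
\begin{equation}\label{eq:fact}
f_{K_\eps}=B\prod_{j=1}^nP_j\prod_{l=1}^{d-2n}(1+Z_l),\qquad B:=\sum_{j=1}^n\Bigl(\frac{X_j}{Y_j}+Y_j+\frac1{X_j}\Bigr)-(n-1).
\end{equation}
Changing the sign of $\eps_j$ replaces $P_j$ by $P_j^\ast$, so all sets $K_\eps$ are homometric.

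The polynomial $B$ is irreducible. Indeed, $X_1B=Y_1^{-1}X_1^2+RX_1+1$, where $R-Y_1$ involves neither $X_1$ nor $Y_1$. The outer coefficients are units, and the discriminant $R^2-4/Y_1$ is not a square because it has a simple pole at $Y_1=0$. So \eqref{eq:fact} is a factorization into irreducibles. The Newton polytopes of $B$ and $P_j$ are not centrally symmetric. It follows that the polynomials $B,B^\ast,P_j,P_j^\ast$ and $1+Z_l$ are pairwise nonassociate. Hence distinct sets $K_\eps$ are nontrivially homometric.

We take the $2^{n-1}$ vectors $\eps$ that have an even number of negative entries. Let $\eps,\eps'$ be two of them and let $\mathcal J:=\{j:\eps_j\ne\eps'_j\}$, so that $|\mathcal J|\ge2$. Assume that $K_\eps=U\oplus V$ and that $K_{\eps'}$ is a translate or a point reflection of $U\oplus(-V)$. Interchanging $U$ and $V$ if necessary, we may assume that it is a translate. After translating $U$ and $V$ by opposite vectors, both lie in $\Z^d$. Then $f_V/f_V^\ast$ equals $\prod_{j\in\mathcal J}P_j/P_j^\ast$ up to a unit. By unique factorization, $f_U$ is the product of a unit, of some of the factors $1+Z_l$, and of
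\[
B\prod_{j\notin\mathcal J}P_j.
\]
The last polynomial has some positive coefficients. Its constant term is $(n-|\mathcal J|)-(n-1)=1-|\mathcal J|$, which is negative. So $f_U$ has coefficients of both signs, a contradiction.
\end{proof}

\end{document}
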